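\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\IC}{\mathbb C}\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}\newcommand{\IN}{\mathbb N}
\newcommand{\IB}{\mathbb B}\newcommand{\IP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\MDR}{\mathcal M_{\mathrm{DR}}}
\newcommand{\MB}{\mathcal M_{\mathrm B}}
\newcommand{\g}{\mathfrak g}\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\End}{End}
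\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Tame parahoric connections in any dimension]
{Riemann--Hilbert for tame parahoric connections in any dimension and in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch's Riemann--Hilbert correspondence for tame parahoric connections is a
bijection between isomorphism classes of germs on a curve. We extend it to an
equivalence of stacks, on any complex manifold with a normal crossing divisor
and for any complex linear algebraic group. The base is an arbitrary analytic
space, and both residues and weights may vary. On a compact manifold it follows
that framed parahoric connections form an analytic space which is locally
isomorphic to an algebraic Betti space at every point, resonant or not. At the
crossings a twisted kind of parahoric structure appears, and for connected
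reductive groups we determine exactly when it is needed.
\end{abstract}

\maketitle

\section{Introduction}

On a punctured disc a regular singular connection is determined by its
monodromy, but its extension across the puncture is not. For vector bundles the
missing invariant is the filtration of the solutions by order of growth
\cite{Le,Si90}. For a connected complex reductive group $G$ the answer was found
by Boalch \cite[Theorem D, Corollary E]{Bo}. A real cocharacter $\theta$
determines a space $\cA_\theta$ of germs of tame parahoric connections and a
gauge group $\hP_\theta$. The orbits are classified by the monodromy $M$
together with a parabolic subgroup $P\ni M$ of weight $\phi=\theta+\tau$, where
$\tau$ is the real part of the residue. Such data constitute a \emph{filtered
$G$-local system}, and all of them occur.

This is a bijection of sets, in dimension one. One would like an isomorphism of
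moduli stacks, on any complex manifold $X$ with a normal crossing divisor $D$.
Three things get in the way.

First, $P$ does not vary holomorphically. For the connection
$\diag(s,-s)\,dz/z$ it is the upper triangular group, the lower triangular group
or all of $\SL_2$, according as $\operatorname{Re}s$ is positive, negative or
zero. Secondly, where two branches of $D$ cross, the local monodromies may
generate the Klein four-group in $\PGL_2$. We will see that the corresponding
meromorphic bundle is nontrivial, so no choice of cocharacters produces it.
Thirdly, where three branches cross, the three filtrations need not have a
common splitting, as three lines in $\IC^2$ show.

Several parts of the desired statement are known. For vector bundles in any
dimension there are the correspondences of Ogus \cite{Og} for logarithmic
connections and of Mochizuki \cite{Mo} for filtered local systems. Bischoff gave
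a functorial classification of logarithmic $G$-connections along a smooth
divisor \cite{Bi1}, and normal forms and moduli stacks with fixed semisimple
residue along certain singular divisors, including normal crossings \cite{Bi2}.
On curves, Huang, Kydonakis, Sun and Zhao \cite{HKSZ} identify the moduli spaces
of stable objects for fixed rational weights and fixed residue data. Su
\cite[Lemma 4.7]{Su} lets the residue vary, for certain rational weights,
provided $\phi$ stays in one open Weyl chamber. Parahoric group schemes in higher
dimensions are constructed in \cite{BP,SSW}. Our aim is a correspondence with no
restriction on the dimension, the group, the weights, the residues or the base.

\subsection*{Results}

From now on $G\subset\GL(V)$ is any complex linear algebraic group. Suppose
first that $D=\{z_1\cdots z_r=0\}$ near $0\in\IC^n$. Let $\gamma_j$ be analytic
continuation around $z_j=0$, and let $\cR$ be the ring generated by the
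holomorphic germs and the powers $z_j^t$ with $j\le r$ and $t\ge0$ real.

We replace $\theta$ by a \emph{type}: a tuple $k=(k_1,\dots,k_r)$ of commuting
semisimple elements of $G$ with eigenvalues of modulus one. Let $\cA_k$ be the
set of flat logarithmic connection forms $A$ with coefficients in
$\g\otimes\cR$ such that $\gamma_jA=\Ad_{k_j}A$. It is acted on by
$$\hP_k=\{g\in G(\cR)\mid \gamma_jg=k_jgk_j^{-1}\text{ for all }j\}.$$
We call $k$ \emph{untwisted} if $k_j=e^{2\pi i\theta_j}$ for commuting real
cocharacters $\theta_j$. In that case the gauge transformation $z^{-\theta}$
makes everything single valued, and for $r=1$ it turns $\cA_k$ and $\hP_k$ into
$\cA_\theta$ and $\hP_\theta$.

Fix commuting elements $\rho_1,\dots,\rho_r\in\g$ centralised by $k$, and let
$O$ be the orbit of the tuple $\rho$ under the centraliser of $k$. Let $\phi_j$
be the real part of the semisimple part of $\rho_j$. Put
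$P=\bigcap_jP_{\phi_j}$, and let $\pi:P\to L$ be the projection onto the
centraliser of $\phi$ (see Section~\ref{s:def}). Let $\cC\subset L^r$ be the
simultaneous conjugacy class of the elements $k_j^{-1}e^{2\pi i\rho_j}$.

\medskip
\noindent{\bf Theorem A} (Local case). {\em The $\hP_k$ orbits of connections in
$\cA_k$ with residue in $O$ are in canonical bijection with the $P$-conjugacy
classes of commuting tuples $M\in P^r$ such that $\pi(M)\in\cC$. Corresponding
objects have isomorphic stabilisers.}
\medskip

For $n=r=1$ and $G$ connected reductive this is \cite[Theorem D]{Bo}.

Gluing these local objects gives the \emph{tame parahoric connections} on
$(X,D)$. On the other side, call a filtered $G$-local system \emph{split} if at
each crossing its filtrations are defined by commuting real cocharacters. For
vector bundles this is the counterpart of the locally abelian condition of
\cite{IS}. To deal with the first difficulty we let the weights move. A family
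of filtrations $F$ over $S$ is called \emph{continuous} if, for each real $t$,
the points of $S$ where $t$ is not a weight form an open set, over which $F^t$ is
a holomorphic subbundle. There is a parallel notion for parahoric structures,
and Section~\ref{s:fam} gives the details. The main result is the following.

\medskip
\noindent{\bf Theorem B} (Families). {\em Let $S$ be any complex analytic space.
Taking horizontal sections, filtered by growth, gives an equivalence of
groupoids
$$\left\{\begin{array}{c}\text{continuous families over $S$ of tame}\\
\text{parahoric connections on $(X,D)$}\end{array}\right\}\simeq
\left\{\begin{array}{c}\text{continuous families over $S$ of}\\
\text{split filtered $G$-local systems}\end{array}\right\}$$
compatible with base change. Under it, the ordinary holomorphic families of
connections (locally constant type, arbitrary residues) correspond to the
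families for which, along each branch of $D$, the set
\begin{equation}\label{e:spec}
\bigl\{e^{2\pi it}\,|\xi|/\xi \bigm| t\in\IR,\ \xi\text{ an eigenvalue of the
local monodromy on }\gr^t_F\bigr\}
\end{equation}
is locally constant on $S$.}
\medskip

Thus the usual de Rham stack (constant $k$) and the usual Betti stack (constant
$\phi$) are two substacks of a single stack. In rank one on a disc they are two
foliations of the space $(\IC\times\IR)/\IZ\cong\IC^*\times\IR$ of residues and
weights, a space used by Simpson in \cite{Si08}. They are different, but they
are locally isomorphic everywhere.

\medskip
\noindent{\bf Theorem C} (Moduli spaces). {\em Let $X$ be compact and connected.
Ordinary holomorphic families of tame parahoric connections, framed at a point
of $X\setminus D$, have a fine moduli space $\MDR$, which is a Hausdorff complex
analytic space. Framed split filtered local systems with locally constant
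weights have a fine moduli space $\MB$, which is a disjoint union of schemes of
finite type. Corresponding points of $\MDR$ and $\MB$ have open neighbourhoods
which are isomorphic, by an analytic isomorphism preserving the monodromy.}
\medskip

One might hope to use only untwisted types, and to obtain all filtered local
systems. The next result says exactly when this is possible.

\medskip
\noindent{\bf Theorem D} (Crossings). {\em Let $G$ be connected reductive, and
consider germs at a point where $r\ge1$ branches of $D$ meet.
\begin{enumerate}
\item A tame parahoric connection is untwisted if and only if its local
monodromies lie in a common Borel subgroup. This holds if and only if they are
the monodromies of some flat logarithmic connection on the trivial $G$-bundle.
If it fails, the underlying meromorphic bundle is nontrivial.
\item All types are untwisted if and only if $r=1$, or $r=2$ and $[G,G]$ is
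simply connected, or $r\ge3$ and $[G,G]$ is a product of groups $\SL_a$ and
$\Symp_{2b}$.
\item All filtered local systems are split if and only if $r\le2$ or $G$ is a
torus.
\end{enumerate}}
\medskip

So twisted types cannot be avoided. The splitting condition can be removed by
blowing up, and the normal crossing hypothesis goes with it. Let $D\subset X$ be
\emph{any} hypersurface. Choose a proper map $X'\to X$ from a manifold, an
isomorphism away from $D_{\rm sing}$, such that the preimage of $D_{\rm sing}$ is
a divisor $Z$, the strict transform $\widetilde D$ is smooth, and
$D'=\widetilde D\cup Z$ has normal crossings. This is an embedded resolution in
the sense of Hironaka (see \cite{BM}).

\medskip
\noindent{\bf Corollary E}. {\em Continuous families of arbitrary filtered
$G$-local systems on $(X,D)$ are equivalent to continuous families of tame
parahoric connections on $(X',D')$ whose residues along $Z$ have purely
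imaginary eigenvalues.}
\medskip

Section~\ref{s:def} contains the definitions. Section~\ref{s:main} proves the
local correspondence over a germ of an analytic space, and shows that it is an
isometry for natural distances on the two sides. The isometry is what gives
Theorem B, in Section~\ref{s:fam}. Theorem C is proved in Section~\ref{s:mod},
and Theorem D and Corollary E in Section~\ref{s:cross}.

\section{Basic definitions}\label{s:def}

Let $S$ be a complex analytic space, possibly nonreduced. For $s\in S$ write
$R=\cO_{S,s}$, with maximal ideal $\mm$. By Krull's theorem, equality in
$V\otimes R$ and membership of a submodule can be tested modulo all the powers
$\mm^q$, and so in finite dimensional vector spaces.

A \emph{weight} (or real cocharacter) is a semisimple element $\phi\in\g$ with
real eigenvalues on $V$. An element of $G$ is \emph{elliptic} if it is
semisimple with eigenvalues of modulus one. Semisimple elements $\lambda\in\g$
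and $m\in G$ have unique commuting decompositions
\begin{equation}\label{e:polar}
\lambda=\phi+\sigma,\qquad m=u\,e^{2\pi i\sigma},
\end{equation}
where in each case $i\sigma$ is a weight, and $\phi$ is a weight and $u$ is
elliptic. The parts are polynomials in $\lambda$ or $m$. They lie in $\g$ or $G$
because a diagonalisable group is cut out by characters.

A weight $\phi$ defines a filtration $F_\phi$ of $V$, and so of $V\otimes R$,
where $F^t_\phi$ is the sum of the eigenspaces with eigenvalue $\ge t$. Let
$P_\phi\subset G$ be its stabiliser, and put
$$\IB(R)=\{CF_\phi\mid C\in G(R),\ \phi\text{ a weight}\}.$$
The eigenvalues of $\phi$ are the \emph{jumps} of $CF_\phi$. For connected
reductive $G$, the set $\IB(\IC)$ is the set of weighted parabolic subgroups of
\cite{Bo}. All our filtrations are decreasing and satisfy
$F^t=\bigcap_{t'<t}F^{t'}$, so
$$d(F,F')=\inf\{\eps\ge0\mid F^{t+\eps}\subset F'^{\,t}\text{ and }
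F'^{\,t+\eps}\subset F^t\text{ for all }t\}$$
is a distance. For tuples of filtrations we take the maximum over the entries.

If $\phi=(\phi_1,\dots,\phi_r)$ is a tuple of commuting weights, write
$F_\phi=(F_{\phi_1},\dots,F_{\phi_r})$. A tuple in $\IB(R)^r$ is \emph{split} if
it equals $CF_\phi$ for such a $\phi$ and a single $C\in G(R)$. For any commuting
tuple $Y$ write $z^Y=\exp(\sum Y_j\log z_j)$. The stabiliser
$P=\bigcap P_{\phi_j}$ of $F_\phi$ retracts onto the centraliser $L$ of $\phi$ by
the homomorphism $\pi(g)=\lim_{z\to0}z^\phi gz^{-\phi}$, whose kernel is
unipotent.

An element of $G(R)$ is \emph{in Jordan form} if it is written $me^{2\pi iN}$,
where $m\in G$ is constant and semisimple, $N\in\g\otimes R$ commutes with $m$,
and $N(s)$ is nilpotent. The following lemma is proved in the appendix.

\begin{lem}\label{l:jordan}
{\rm(a)} Let $M=me^{2\pi iN}$ and $M'=m'e^{2\pi iN'}$ be in Jordan form, and let
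$C\in\End(V)\otimes R$ satisfy $CM=M'C$. Then $Cm=m'C$, $CN=N'C$ and
$C\sigma=\sigma'C$, with $\sigma,\sigma'$ as in \eqref{e:polar}. Any submodule of
$V\otimes R$ preserved by $M$ is preserved by $m$.

{\rm(b)} Any commuting tuple in $P(R)^r$ is conjugate under $P(R)$ to a tuple of
Jordan forms $m_je^{2\pi iN_j}$ with $m_j\in L$ and $N_j\in\Lie(P)\otimes R$, in
which $m_1,\dots,m_r,N_1,\dots,N_r$ all commute.
\end{lem}

\subsection*{Multivalued gauge transformations}

Let $x\in D$. An \emph{adapted polydisc} $\Delta$ at $x$ has coordinates centred
at $x$ in which $D=\{z_1\cdots z_r=0\}$. Multivalued functions are functions on
the product of the universal cover of $\Delta\setminus D$ with an open subset of
$S$, and $\gamma_j$ adds $2\pi i$ to $\log z_j$. Define rings of germs at $(x,s)$
$$\cR=\bigoplus_{a\in[0,1)^r}z^a\,\cO_{X\times S,(x,s)},\qquad
\cK=\cR[(z_1\cdots z_r)^{-1}].$$
They do not depend on the coordinates. An element of $\cK$ has a unique expansion
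$\sum f_az^a$ with $f_a\in R$, whose exponents lie in finitely many translates of
$\IN^n$. It belongs to $\cR$ if and only if no exponent has a negative entry.

For $g\in G(\cK)$ let $\|g\|$ be the least $\eps\ge0$ such that
$(z_1\cdots z_r)^\eps g$ and $(z_1\cdots z_r)^\eps g^{-1}$ have entries in $\cR$.
It is unchanged by multiplication on either side by $G(\cR)$, and it vanishes
exactly on $G(\cR)$. The next lemma is a quantitative form of the key lemma in
\cite[\S3]{Bo}.

\begin{lem}\label{l:dist}
Let $\phi$ and $\phi'$ each be a tuple of commuting weights, and let $C\in G(R)$.
Then $\|z^{\phi'}Cz^{-\phi}\|=d(CF_\phi,F_{\phi'})$.
\end{lem}

\begin{proof}
Consider the block of $C$ from the joint $\mu$-eigenspace of $\phi$ to the joint
$\mu'$-eigenspace of $\phi'$. In $z^{\phi'}Cz^{-\phi}$ it is multiplied by
$z^{\mu'-\mu}$. So $(z_1\cdots z_r)^\eps z^{\phi'}Cz^{-\phi}$ has entries in
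$\cR$ if and only if every nonzero block has $\mu'_j\ge\mu_j-\eps$ for all $j$.
This says that $CF^{t+\eps}_{\phi_j}\subset F^t_{\phi'_j}$ for all $j$ and $t$.
The inverse matrix gives the opposite inclusions.
\end{proof}

The entries of $g$ in another representation are polynomials in the entries of
$g^{\pm1}$. Hence changing the faithful representation $V$ changes $\|g\|$, and
so $d$, by at most a bounded factor. In particular $\IB(R)$ and the notions of
continuity below do not depend on $V$.

\subsection*{Germs of connections}

Given a type $k$, let $\cA_k$ be the set of forms
$$A=\sum_{j=1}^nA_j\frac{dz_j}{z_j},\qquad A_j\in\g\otimes\cR,\qquad
A_j\in\g\otimes z_j\cR\ \text{ if }j>r,$$
such that $\gamma_jA=\Ad_{k_j}A$ for $j\le r$ and, with
$\delta_j=z_j\partial/\partial z_j$,
\begin{equation}\label{e:flat}
\delta_lA_j-\delta_jA_l=[A_l,A_j].
\end{equation}
The group $\hP_k$ acts by $g[A]=\Ad_gA+(dg)g^{-1}$, where the differential is
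taken along $X$. The \emph{residue} $\rho_j\in\g$ is the constant term of $A_j$
evaluated at $s$. The $\rho_j$ commute with each other and with $k$, and vanish
for $j>r$.

A \emph{flat family} is a holomorphic $G$-bundle on $(X\setminus D)\times S$ with
a flat connection along $X\setminus D$. By parallel transport it is the same as a
family of $G$-local systems (cf.\ \cite[I.2.23]{De}). Near $(x,s)$ choose a
multivalued horizontal frame $f$. Then $\gamma_jf=fM_j$ for commuting
$M_j\in G(R)$.

A \emph{tame frame} at $(x,s)$ is a germ of a multivalued frame $e$ with
$\gamma_je=ek_j^{-1}$ for some type $k$, in which the connection form lies in
$\cA_k$. Writing $f=e\Phi$, we identify tame frames with the multivalued
$G$-valued germs $\Phi$ such that
$$\gamma_j\Phi=k_j\Phi M_j,\qquad (d\Phi)\Phi^{-1}\in\cA_k.$$
Two tame frames are \emph{equivalent} if $\Phi'\Phi^{-1}\in G(\cR)$. An
equivalence class is a \emph{parahoric structure} at $(x,s)$. A tame frame at
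$(x,s)$ defines one at each nearby point $(x',s')$ of $D\times S$, since its
determinations there differ by constants. Equivalence is an open condition on the
point.

Every $A\in\cA_k$ defines a germ of a flat family with a parahoric structure, and
the isomorphisms between two such germs are the $g\in\hP_k$ with $g[A]=A'$. For
$k=1$ these are the logarithmic connections on holomorphic $G$-bundles. For $k$
of finite order they are logarithmic connections on orbifold bundles, a viewpoint
on parahoric bundles taken in \cite{BBN,BMW}.

Finally let $x$ be a smooth point of $D=\{z_1=0\}$. The \emph{growth filtration}
of a tame frame $\Phi$ at $x$ is defined as follows. A vector $v\in V\otimes R$
lies in $F^t$ if, for all $q$ and all $t'<t$,
$$\Phi v=O(|z_1|^{t'})\quad\text{in }V\otimes R/\mm^q$$
near $x$, with $\arg z_1$ bounded. Elements of $\cR$ are bounded in this sense. So
the growth filtration depends only on the parahoric structure, and not on the
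coordinates.

\section{Main correspondence}\label{s:main}

Fix $x\in D$, $s\in S$ and a germ of a flat family with monodromy
$M\in G(R)^r$.

\begin{thm}\label{t:local}
The growth filtration of a tame frame at $(x,s)$ is constant along each branch of
$D$ near $x$. The resulting tuples of filtrations give a bijection, compatible
with base change, between parahoric structures at $(x,s)$ and split tuples
$F\in\IB(R)^r$ preserved by $M_1,\dots,M_r$. If $\Phi,\Phi'$ correspond to
$F,F'$, then $\Phi'\Phi^{-1}\in G(\cK)$ and
\begin{equation}\label{e:isom}
\|\Phi'\Phi^{-1}\|=d(F,F').
\end{equation}
\end{thm}

Both sides will be reduced to the same normal form. A \emph{model} is a triple
$(m,\phi,N)$ of commuting $r$-tuples such that:
\begin{itemize}
\item the $m_j\in G$ are semisimple, and the $\phi_j$ are weights commuting
with $m$;
\item the $N_j\in\g\otimes R$ commute with $m$, preserve $F_\phi$, and are
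nilpotent at $s$.
\end{itemize}
Write $m_j=u_je^{2\pi i\sigma_j}$ as in \eqref{e:polar} and put
\begin{equation}\label{e:model}
k_j=e^{2\pi i\phi_j}u_j^{-1},\qquad \Phi_0=z^\phi z^{\sigma+N}.
\end{equation}
Then $k$ is a type, $\gamma_j\Phi_0=k_j\Phi_0\,m_je^{2\pi iN_j}$, and
\begin{equation}\label{e:conn}
(d\Phi_0)\Phi_0^{-1}=\sum_{j\le r}\bigl(\phi_j+\sigma_j+z^\phi N_jz^{-\phi}\bigr)
\frac{dz_j}{z_j}\in\cA_k.
\end{equation}

\begin{lem}\label{l:normal}
For any $A\in\cA_k$ there is $g\in\hP_k$, with value $1$ at $(x,s)$, such that
$g[A]$ is the connection \eqref{e:conn} of a model of type $k$.
\end{lem}

Without parameters, this normal form is in \cite{Bo} for $n=1$ and in
\cite{YT,Bi2} for $k=1$.

\begin{proof}
Let $\rho_j=\lambda_j+\nu_j$ be the Jordan decompositions of the residues, and let
$\g=\bigoplus_{\mu\in\IC^n}\g_\mu$ be the joint eigenspace decomposition of the
$\ad\lambda_j$. Say that a term $Yz^a$ with $Y\in\g_\mu\otimes R$ has
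\emph{defect} $a-\mu$, and is \emph{resonant} if the defect is zero. Defects add
under brackets. Call a series $\sum Y_az^a$, with
$a\in\IR_{\ge0}^r\times\IN^{n-r}$, \emph{equivariant} if
$\Ad_{k_j}Y_a=e^{2\pi ia_j}Y_a$ for all $j\le r$. The exponents of equivariant
series lie in a fixed finite union of translates of $\IN^n$. So only countably
many defects occur, and we can choose $c\in\IR^n_{>0}$ with $c\cdot\beta\ne0$ for
each nonzero defect $\beta$. Put
$$\delta=\sum c_j\delta_j,\qquad B=\sum c_jA_j,\qquad B_0=\sum c_j\rho_j.$$

First we make $B$ resonant. Let $W$ be the Banach Lie algebra of equivariant
series with coefficients in $\g$ and norm $\sum|Y_a|<\infty$. Let $W_0\subset W$
be the finite dimensional subspace of resonant series. Let $W_1$ be the Banach
space of equivariant series without resonant terms, with norm
$\sum(1+|a|)|Y_a|<\infty$. The gauge action of $e^Y$ on the $\delta$-component of a
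connection gives a holomorphic map
$$\Psi:W_1\times W_0\to W,\qquad
\Psi(Y,B')=e^{\ad Y}B'+\frac{e^{\ad Y}-1}{\ad Y}\,\delta Y.$$
Its derivative at $(0,B_0)$ is $(Y,B')\mapsto(\delta-\ad B_0)Y+B'$. On
$\g_\mu z^a$ the operator $\delta-\ad B_0$ is the scalar $c\cdot(a-\mu)$ minus the
nilpotent operator $\ad(\sum c_j\nu_j)$. For equivariant terms with $a\neq\mu$ it
is therefore invertible, and the inverse has norm $O(1/(1+|a|))$. Hence the
derivative is an isomorphism, and $\Psi$ maps a ball about $(0,B_0)$
biholomorphically onto a neighbourhood of $B_0$.

Embed $(S,s)$ in $(\IC^p,0)$ and lift $B$ to an equivariant germ over $\IC^p$.
Rescaling the coordinates $z_j$ by a positive constant does not affect resonance.
After such a rescaling, the lift is a holomorphic map from a neighbourhood of
$0\in\IC^p$ into the above neighbourhood of $B_0$. Apply $\Psi^{-1}$ and restrict
to $S$. We get $Y\in\g\otimes\cR$ such that $g=e^{-Y}$ makes $B$ resonant. The
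series $e^{\pm Y}$ converge and are equivariant, so their exponents fall into
finitely many classes modulo $\IZ^n$. Thus $g\in\hP_k$. The constant terms of $Y$
and $B'$ at $s$ form a point of the ball which $\Psi$ sends to $B_0$, so this
point is $(0,B_0)$. Hence $g$ has value $1$ at $(x,s)$, and the residues are
unchanged.

Now replace $A$ by $g[A]$. By \eqref{e:flat},
$$(\delta-\ad B)A_j=\delta_jB.$$
The right side is resonant and the operator on the left preserves defects. The
equivariant series of a given defect $\beta\ne0$ form a finite free $R$-module.
Modulo $\mm$ the operator on this module is triangular with respect to $|a|$, with
the invertible operators $\delta-\ad B_0$ on the diagonal. So it is invertible, and
every $A_j$ is resonant.

If $j>r$ then $\lambda_j=0$, so resonant terms have $a_j=0$. As $z_j$ divides $A_j$
we get $A_j=0$. If $j\le r$ we get
$$A_j=\lambda_j+z^\lambda N_jz^{-\lambda},\qquad
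N_j\in\bigoplus_{\mu\in\IR^n_{\ge0}}\g_\mu\otimes R.$$
Write $\lambda_j=\phi_j+\sigma_j$. Then $N_j$ commutes with $\sigma$ and preserves
$F_\phi$. Also $N_j(s)$ is block triangular with diagonal part $\nu_j$, so it is
nilpotent. The $N_j$ commute because $z^{-\lambda}[A]=\sum N_j\,dz_j/z_j$ is flat.
Equivariance says that they commute with the elements
$m_l=k_l^{-1}e^{2\pi i\lambda_l}$. So $(m,\phi,N)$ is the required model.
\end{proof}

Fundamental solutions are unique up to $G(R)$. Hence every tame frame can be
written
\begin{equation}\label{e:Phi}
\Phi=h\,z^\phi z^{\sigma+N}C,\qquad h\in G(\cR),\quad C\in G(R),\quad
CM_jC^{-1}=m_je^{2\pi iN_j},
\end{equation}
for some model. This formula is valid on a neighbourhood of $(x,s)$, although
$N_j(s')$ need not be nilpotent for $s'\ne s$. Let $\eta(s')$ be the largest
modulus of an eigenvalue of any $N_j(s')$. It is continuous and $\eta(s)=0$.

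\begin{lem}\label{l:growth}
Let $(x',s')$ be near $(x,s)$, with $x'$ a smooth point of $D$ on the branch
$z_j=0$. The growth filtration $F$ of $\Phi$ at $(x',s')$ satisfies
$d(F,C^{-1}F_{\phi_j})\le\eta(s')$ over $\cO_{S,s'}$.
\end{lem}

\begin{proof}
We may take $h=C=1$ and work modulo a power of the maximal ideal of $s'$. Fix
$\eps>\eta(s')$. Near $x'$ the matrix $z^\phi$ is $z_j^{\phi_j}$ times a commuting
factor which is bounded with bounded inverse. The matrices $z^{\pm(\sigma+N)}$
preserve $F_{\phi_j}$ and are $o(|z_j|^{-\eps})$. So if
$v\in F^{t+\eps}_{\phi_j}$ then $\Phi v=O(|z_j|^t)$, and $v\in F^t$.

Conversely let $v\in F^{t+\eps}$. Choose $t'<t$ above all the eigenvalues of
$\phi_j$ that are less than $t$. Since $\Phi v=O(|z_j|^{t'+\eps})$, the class of
$z^{\sigma+N}v$ modulo $F^t_{\phi_j}$ is $O(|z_j|^\eps)$. Applying $z^{-\sigma-N}$
shows that the class of $v$ is $o(1)$. It is constant, so $v\in F^t_{\phi_j}$.
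\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
By Lemma~\ref{l:growth} with $s'=s$, the growth filtrations of \eqref{e:Phi} are
constant along the branches and form the tuple $F=C^{-1}F_\phi$. This is split and
preserved by $M$. Models pull back to models under maps of germs of bases, so the
construction is compatible with base change.

\smallskip\noindent{\bf Isometry and injectivity.} Write $\Phi$ and $\Phi'$ as in
\eqref{e:Phi}. By Lemma~\ref{l:jordan}(a), the element $C'C^{-1}$ conjugates
$\sigma+N$ to $\sigma'+N'$. Therefore
$$\Phi'\Phi^{-1}=h'\,z^{\phi'}C'C^{-1}z^{-\phi}\,h^{-1},$$
and Lemma~\ref{l:dist} gives \eqref{e:isom}. In particular $F=F'$ if and only if
the two frames are equivalent.

\smallskip\noindent{\bf Surjectivity.} Let $F=C^{-1}F_\phi$ be split and preserved
by $M$, so that $CMC^{-1}\in P(R)^r$. By Lemma~\ref{l:jordan}(b) we may multiply
$C$ on the left by an element of $P(R)$ so that $CM_jC^{-1}=m_je^{2\pi iN_j}$ for a
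model $(m,\phi,N)$. Then $z^\phi z^{\sigma+N}C$ is a tame frame with growth
filtrations $F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $S$ to be a point. By Theorem~\ref{t:local}, the isomorphisms between the
connections of two models with the same $\phi$ correspond to the elements of $P$
conjugating one monodromy to the other. A model has residues
$\phi_j+\sigma_j+\nu_j$, where $\nu_j$ is the projection of $N_j$ to $\Lie(L)$, and
its monodromy satisfies
$$\pi(M_j)=m_je^{2\pi i\nu_j}=k_j^{-1}e^{2\pi i(\phi_j+\sigma_j+\nu_j)}.$$
A connection with residue in $O$ can be given residue $\rho$ by a constant element
of $\hP_k$. By Lemma~\ref{l:normal} it is then equivalent to a model with weights
$\phi$ and $\pi(M)\in\cC$. Conversely, a commuting tuple $M\in P^r$ with
$\pi(M)\in\cC$ is $P$-conjugate to the monodromy of a model. After conjugating by
$L$ we have $\pi(M_j)=k_j^{-1}e^{2\pi i\rho_j}$. By uniqueness of the Jordan
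decomposition and of \eqref{e:polar}, this model has type $k$ and residue $\rho$.
\end{proof}

\section{Families}\label{s:fam}

Fix a flat family on $(X\setminus D)\times S$, and first fix $s\in S$.

A \emph{parahoric structure $p_s$ at $s$} is a choice of parahoric structure at
$(x,s)$ for every $x\in D$, such that a tame frame representing it at $x$ also
represents it at all nearby points of $D$.

A \emph{filtration $F_s$ at $s$} assigns to each smooth point of $D$ a filtration
of the multivalued horizontal sections of the associated vector bundle near that
point. In a horizontal frame it must be an element of $\IB(R)$ preserved by the
local monodromy, and it must be locally constant along $D$. This makes sense for any
hypersurface $D$. In an adapted polydisc $\Delta$, a punctured tubular
neighbourhood of the part of one branch away from the others is homotopy equivalent
to $\Delta\setminus D$. So a filtration on $\Delta$ is the same as a tuple in
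$\IB(R)^r$ preserved by all the $M_j$. We call $F_s$ \emph{split} if all these
tuples are split.

Now let $s$ vary.
\begin{itemize}
\item A collection $(p_s)_{s\in S}$ is \emph{continuous} if, for all $x\in D$ and
$s\in S$, we have $\|\Phi_{s'}\Phi_s^{-1}\|\to0$ as $s'\to s$. Here $\Phi_s$
represents $p_s$ at $x$, and the product is taken among germs at $(x,s')$.
\item A collection $(F_s)_{s\in S}$ is \emph{continuous} if, whenever $F_s=CF_\phi$
at a smooth point of $D$, we have $d(F_{s'},CF_\phi)\to0$ as $s'\to s$. The distance
is computed over $\cO_{S,s'}$.
\end{itemize}
The second condition is the one stated in the introduction, as one sees by taking
$t$ just above and just below each jump of $F_s$. Distances do not increase under
base change, and the conditions are local on $S$. So flat families with either kind
of continuous collection form a stack on complex analytic spaces.

The collection $(p_s)$ is an \emph{ordinary holomorphic family} if each point of
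$D\times S$ has a neighbourhood on which one tame frame represents it. Locally this
is an element of $\cA_k$ depending holomorphically on parameters. Likewise $(F_s)$
has \emph{locally constant weights} if $F_{s'}=CF_\phi$ for $s'$ near $s$.

\begin{proof}[Proof of Theorem B]
Fix $s$. By Theorem~\ref{t:local}, a parahoric structure $p_s$ gives a split
filtration $F_s$, and a split filtration determines a unique class of tame frames at
each $x$. A representative at $x$ has the prescribed growth at nearby points too, so
it represents the class there. This gives a bijection $p_s\leftrightarrow F_s$,
compatible with isomorphisms of flat families and with base change.

Next fix $x$ and write $\Phi_s$ as in \eqref{e:Phi}, so that $F_s=C^{-1}F_\phi$ on
an adapted polydisc. By \eqref{e:isom} at $(x,s')$, the number
$\|\Phi_{s'}\Phi_s^{-1}\|$ is the distance from $F_{s'}$ to the growth filtrations
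of $\Phi_s$ at $(x,s')$. Lemma~\ref{l:growth} and the triangle inequality give
$$\Bigl|\,\|\Phi_{s'}\Phi_s^{-1}\|-d(F_{s'},C^{-1}F_\phi)\Bigr|\le\eta(s'),$$
and $\eta(s')\to0$ as $s'\to s$. So $(p_s)$ is continuous if and only if $(F_s)$ is.

By \eqref{e:model}, the set \eqref{e:spec} for the $j$th branch is the set of
eigenvalues of $k_j$. It is therefore locally constant in an ordinary holomorphic
family. Conversely suppose it is locally constant. The germ $g=\Phi_{s'}\Phi_s^{-1}$
satisfies $\gamma_jg=k'_jgk_j^{-1}$, where $k'$ is the type of $\Phi_{s'}$. So for
$s'$ near $s$, and any exponent $a$ of $g^{\pm1}$, the number $e^{2\pi ia_j}$ is a
ratio of two eigenvalues of $k_j$. Hence $\|g\|$ lies in a fixed closed discrete
subset of $\IR$. It tends to zero, so it vanishes for $s'$ near $s$.

For such $s'$, the frame $\Phi_s$ has growth filtrations $F_{s'}$ at $x$. It then has
them throughout an adapted polydisc on which $\Phi_s$ is defined, because a
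filtration on that polydisc is given by a single tuple. By Theorem~\ref{t:local},
$\Phi_s$ represents $p_{s'}$ on this polydisc, which does not depend on $s'$.
\end{proof}

\begin{rmk}
If $D$ is smooth, for example if $X$ is a curve, every filtration is split. At a
double point splitting is already a condition on families. Two lines in $\IC^2$
which coincide at $s$, and are distinct at nearby points, are split in each fibre
but not over $\cO_{S,s}$.
\end{rmk}

\section{Moduli spaces}\label{s:mod}

Let $X$ be compact and connected, choose $x_0\in X\setminus D$, and put
$\Pi=\pi_1(X\setminus D,x_0)$, a finitely generated group. A framing is a
trivialisation over $\{x_0\}\times S$. Framed flat families are classified by the
affine scheme $\Hom(\Pi,G)$ and have no automorphisms. So the functors $\MDR$ and
$\MB$ of Theorem C are sheaves.

Cover $D$ by finitely many adapted polydiscs. In a split family with locally
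constant weights, the $G$-orbit of the tuple attached to each polydisc is locally
constant. Each orbit is a variety $G/P$. Once the orbits are fixed, the families are
classified by the closed subscheme of
$$\Hom(\Pi,G)\times\prod G/P$$
on which each tuple is preserved by its local monodromies and the tuples agree on
overlaps. (Each agreement equates one filtration with the transform of another by an
element of $\Pi$.) This proves the statement about $\MB$.

Now fix a point $y$ of $\MDR$, and regard it also as a filtered local system. Let
$J\subset\IR$ be the finite set of all its jumps. Let $K\subset\IR$ be the set of $t$
such that $e^{2\pi it}$ is an eigenvalue of one of its elements $k_j$. Choose
$\eps>0$ such that distinct points of $J$, and distinct points of $K$, are more than
$2\eps$ apart.

Say that a split filtration over a local ring $R$ is of \emph{Betti kind} if its
jumps lie in $J$, and of \emph{de Rham kind} if the sets \eqref{e:spec} lie in
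$e^{2\pi iK}$. A \emph{partner} of a filtration of one kind is a filtration of the
other kind, on the same local system, at distance less than $\eps$ from it at every
smooth point of $D$.

\begin{lem}\label{l:partner}
A filtration $F$ of either kind has at most one partner. It has one if and only if
its fibre $F(s)$ at the closed point has one.
\end{lem}

\begin{proof}
Work on an adapted polydisc, in a frame in which $F=F_\phi$ and the monodromy comes
from a model $(m,\phi,N)$. Let $F'$ be a partner. By Lemma~\ref{l:jordan}(a), $F'_j$
is the sum of its intersections with the eigenspaces $V_\xi\otimes R$ of $m_j$. On
such an eigenspace its jumps lie in $J$ or in $K+\arg(\xi)/2\pi$, according to its
kind. For $t$ in the relevant set we have, on this eigenspace,
$$F_j'^{\,t}\subset F_j^{t-\eps}\subset F_j'^{\,t-2\eps}=F_j'^{\,t}.$$
These equalities determine $F'$.

A partner of $F$ restricts to a partner of $F(s)$. Conversely let $F''$ be a partner
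of $F(s)$. By the same equalities over $\IC$, each step of $F''_j$ is a sum of
subspaces $V_\xi\cap F^t_{\phi_j}$. All the $M_l$ preserve
$(V_\xi\cap F^t_{\phi_j})\otimes R$, since they commute with $m_j$. So
$F''\otimes R$ is preserved by the monodromy, and it is a partner of $F$ on the
polydisc. By uniqueness these partners agree on overlaps.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take a family in $\MDR(S)$, respectively $\MB(S)$. Let $S^\circ$ be the set of points
whose fibre is of de Rham, respectively Betti, kind and has a partner. For
$s\in S^\circ$, Lemma~\ref{l:partner} gives a partner over $\cO_{S,s}$.

This partner extends to a family in $\MB$, respectively $\MDR$, over a neighbourhood
of $s$. Indeed, as $D$ is compact, it is represented by finitely many tuples
$CF_\phi$, respectively tame frames, and their agreement on compact parts of the
overlaps is an open condition on $S$. By Theorem B both families give continuous
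collections of filtrations. The distance between two such collections is upper
semicontinuous, and $D$ has finitely many components, so they remain partners near
$s$.

Thus $S^\circ$ is open. By uniqueness the local partners glue over $S^\circ$,
compatibly with base change. We have found open subfunctors of $\MDR$ and $\MB$, and
taking partners gives mutually inverse isomorphisms between them. Both contain $y$,
which is its own partner. So the sheaf $\MDR$ is covered by open subfunctors
isomorphic to open subspaces of $\MB$, and it is an analytic space.

To see that it is Hausdorff, fix a hermitian form on $V$. Each filtration $F$ of $V$
equals $F_H$ for a unique hermitian matrix $H=H(F)$. If $\operatorname{pr}_t$ is the
orthogonal projection onto $F^t$, then $H=-b+\int_{-b}^\infty\operatorname{pr}_t\,dt$
for large $b$. Hence $H(F)-H(F')$ has operator norm at most $d(F,F')$, and $H$ varies
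continuously in a continuous family. The monodromy, together with one such matrix for
each irreducible component of $D$, is therefore a continuous injection of $\MDR$ into
a Hausdorff space.
\end{proof}

\section{Crossings}\label{s:cross}

\begin{proof}[Proof of Theorem D]
(1) We may assume that the connection comes from a model $(m,\phi,N)$ over $\IC$, of
type $k$ and monodromy $M$. The meromorphic bundle is trivial when some $g\in G(\cK)$
makes the frame $eg$ single valued, that is, when $\gamma_jg=k_jg$ for all $j$.
Consider the conditions:
\begin{enumerate}
\item[(i)] $k$ is untwisted;
\item[(ii)] such a $g$ exists;
\item[(iii)] $k$ has a fixed point on the flag variety $G/B$;
\item[(iv)] $M$ has a fixed point on $G/B$.
\end{enumerate}
If (i) holds, take $g=z^\theta$. The step from (ii) to (iii) is a form of the fixed
point argument of \cite{RY}. Embed $G/B$ equivariantly in the projective space of a
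representation, and let $w\ne0$ lie on the cone over it. Let $w_az^a$ be the term of
$gw$ with lexicographically least exponent. Then $w_a$ satisfies the homogeneous
equations of the cone, and $k_jw_a=e^{2\pi ia_j}w_a$. This gives (iii). Commuting
semisimple elements of a Borel subgroup lie in one of its maximal tori
\cite[10.6]{Bor91}, so (iii) implies (i).

For (iv) we use Borel's theorem that a connected solvable group acting on a nonempty
projective variety has a fixed point \cite[10.4]{Bor91}. The smallest torus whose Lie
algebra contains $\phi$ and $\sigma$ commutes with $k$ and $m$, and contains each
$k_jm_j$. Letting it act on their fixed loci, we see that $k$ has a fixed point on
$G/B$ if and only if $m$ has. Letting $\exp(\sum\IC N_j)$ act on the fixed locus of
$m$, we see that if $m$ has a fixed point then so has $M$. The converse holds because
$m_j$ is the semisimple part of $M_j$. So (i)--(iv) are equivalent.

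Taking $k=1$ shows that the monodromy of a logarithmic connection lies in a Borel
subgroup. Conversely let $M$ lie in a Borel subgroup $B$, and choose a maximal torus
$T\subset B$ containing $m$. Write $u_j=e^{2\pi i\psi_j}$ for weights
$\psi_j\in\Lie(T)$. After adding cocharacters the $\psi_j$ are dominant, so
$B\subset P_{\psi_j}$. Then $(m,\psi,N)$ is a model of type $1$ with monodromy $M$.

\smallskip
(2) The question is whether $r$ commuting elliptic elements must lie in a torus. For
$r=1$ they do. If $[G,G]$ is simply connected then the centraliser of $k_1$ is
connected and reductive \cite{St}, and $k_1$ lies in all of its maximal tori. This
settles $r=2$. If $[G,G]$ is a product of groups $\SL_a$ and $\Symp_{2b}$, then so is
the derived group of this centraliser, as one sees from the eigenspace decomposition
in each factor. Induction then settles every $r$.

The converses are theorems of Borel \cite{Bor61} and Steinberg \cite{St}. If a prime
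$p$ divides the order of $\pi_1([G,G])$, then $G$ has a subgroup $(\IZ/p)^2$ lying in
no torus. If $[G,G]$ is simply connected and has a simple factor not of type $A$ or
$C$, then $G$ has a subgroup $(\IZ/2)^3$ lying in no torus.

\smallskip
(3) Two parabolic subgroups have a common maximal torus, and a weight $\phi$ can be
conjugated by $P_\phi$ into the Lie algebra of any maximal torus of $P_\phi$. So pairs
are split. In a torus all tuples are split. If $G$ is not a torus, take three distinct
Borel subgroups inside one parabolic subgroup of semisimple rank one, and give them
regular weights. They have no common maximal torus, since a maximal torus of that
parabolic lies in only two of its Borel subgroups. With trivial monodromy this gives a
filtered local system which is not split, for any $r\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary E]
We have $X'\setminus D'=X\setminus D$ and
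$\widetilde D\setminus Z=D\setminus D_{\rm sing}$. So a family of filtered local
systems on $(X,D)$ is the same as one on $(X',D')$ whose filtration along $Z$ is the
trivial filtration $F_0$. As $\widetilde D$ is smooth, at most one filtration is
nontrivial at any point of $D'$. Such a tuple is split over any local ring, so
Theorem B applies. By \eqref{e:conn} the jumps along a branch are the real parts of
the eigenvalues of the residue. They all vanish exactly when these eigenvalues are
purely imaginary.
\end{proof}

\section{Other directions}

We have not discussed stability. It would be natural to compare the coarse moduli
spaces of semistable objects using Theorem C, and to follow the flags across the
walls as the residues move. Theorem D also bears on nonabelian Hodge theory beyond
curves. Commuting elliptic elements define a unitary local system on $(\IC^*)^r$, so
any tame correspondence for general $G$ that includes all unitary local systems has
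to allow twisted types.

\appendix
\section{Extra proofs}

\begin{proof}[Proof of Lemma \ref{l:jordan}]
(a) On the finite dimensional space $V\otimes R/\mm^q$, the operator $m$ is semisimple
and $N$ is nilpotent. So $me^{2\pi iN}$ is the usual Jordan decomposition of $M$, and
$2\pi iN$ is the logarithm of its unipotent part. These are respected by intertwiners
and by invariant subspaces. Now apply Krull's theorem. The statement for $\sigma$
follows because a single polynomial sends $m$ to $\sigma$ and $m'$ to $\sigma'$.

(b) Let $U=\ker\pi$, and let $Q\subset P$ be the diagonalisable algebraic group
generated by the semisimple parts $m_j$ of the $M_j(s)$. Both $Q$ and $\pi(Q)$ are
complements to the unipotent radical $U$ of $QU$. By Mostow's theorem \cite{Mos} any
two such complements are conjugate under $U$. So we may assume that all $m_j\in L$.

Suppose $M_1,\dots,M_{j-1}$ are already in Jordan form, and let $H$ be the centraliser
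of $m_1,\dots,m_{j-1}$ in $P$. By (a) we have $M_j\in H(R)$. Let $H'$ be the
centraliser of $m_j$ in $H$, and write $M_j(s)=m_je^{2\pi i\nu}$ with $\nu\in\Lie(H')$
nilpotent. Consider the map
$$H\times\Lie(H')\to H,\qquad (C,N)\mapsto C^{-1}m_je^{2\pi iN}C.$$
The exponential map of $H'$ is a local isomorphism at nilpotent elements, and
$\Ad_{M_j(s)}-1$ is invertible on $\Lie(H)/\Lie(H')$. So the map is a submersion at
$(1,\nu)$. Composing $M_j$ with a local section gives $C\in H(R)$, with $C(s)=1$, such
that $CM_jC^{-1}$ is in Jordan form. Conjugation by $C$ keeps the earlier elements in
Jordan form, so we may continue.

At the end, (a) shows that each $M_l$ commutes with $m_j$ and $N_j$. Applying (a) again
shows that $m_j$ and $N_j$ commute with $m_l$ and $N_l$.
\end{proof}

\end{document}
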